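\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Spheres of constant mean curvature]{Small spheres of constant mean
curvature in pseudohermitian three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct embedded spheres of every large constant horizontal mean curvature
in a closed pseudohermitian three-manifold, under the generic assumption that
the torsion is non-zero at the maximum points of the Webster curvature. They are
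$C^1$ perturbations of the Pansu sphere in which each pole opens into a short
Legendrian arc.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed Riemannian manifold and a large number $H$, one can look for a
sphere of constant mean curvature $H$ by deforming a small geodesic sphere. Ye
\cite{Y} did this near every nondegenerate critical point of the scalar
curvature. Pacard and Xu \cite{PX} removed the nondegeneracy assumption, so that
every closed manifold contains such spheres for all large $H$. Nardulli \cite{N}
showed that the isoperimetric regions of small volume arise in this way.

The same problem can be posed in contact sub-Riemannian geometry, where the
theory of mean curvature was developed by Cheng, Hwang, Malchiodi and Yang
\cite{CHMY}. Let $(M,\theta,J)$ be a smooth pseudohermitian three-manifold. Thus
$\theta$ is a contact form, $J$ is a complex structure on $\xi=\ker\theta$, and
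$g=d\theta(\cdot,J\cdot)$ is a metric on $\xi$. We denote by $T$ the Reeb field
and by $K$ the Webster curvature, normalized as in \eqref{structure} below. The
torsion is the trace-free symmetric form $A=\frac12\mathcal L_Tg$ on $\xi$, and
$|A|$ is its largest eigenvalue. The volume form is $\theta\wedge d\theta$, and
the horizontal area of a $C^1$ surface with parametrization $S(s,t)$ is
\[
\cA=\iint|\Xi|_g\,ds\,dt,\qquad \Xi=\theta(S_s)S_t-\theta(S_t)S_s .
\]
A point of the surface is \emph{singular} if the tangent plane there is $\xi$. We
say that a closed $C^1$ surface $\Sigma=\partial\Omega$ has \emph{constant mean
curvature} $H$ if
\begin{equation}\label{cmc}
\frac{d}{d\tau}\Big|_{\tau=0}
\big[\cA(\phi_\tau(\Sigma))-H\Vol(\phi_\tau(\Omega))\big]=0
\end{equation}
for the flow $\phi_\tau$ of every smooth vector field. In particular, the
variations are allowed to move the singular set. Away from that set the equation
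is not elliptic: it says that $\Sigma$ is ruled by Legendrian curves of geodesic
curvature $H$.

Spheres of constant mean curvature have been found
\begin{itemize}
\item[$\diamond$] in the Heisenberg group, by Pansu \cite{P};
\item[$\diamond$] in the standard three-sphere, in \cite{CHMY} and by Hurtado and
Rosales \cite{HR1};
\item[$\diamond$] in all complete manifolds with $A=0$ and $K$ constant, by
Hurtado and Rosales \cite{HR2}.
\end{itemize}
In the Heisenberg group, Ritor\'e and Rosales \cite{RR} proved that the Pansu
spheres are the only closed $C^2$ examples, and Chen, Kao and Lien \cite{CKL} have
recently shown that they bound the isoperimetric regions.

In all these cases the Legendrian curves of curvature $H$ which leave one pole
meet again at a second pole, and so sweep out a sphere. In a general manifold
they do not meet again. Galli and Ritor\'e \cite{GR} proved that isoperimetric
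regions exist in every closed $M$, but they are obtained as sets of finite
perimeter, with no control of their topology and with $H$ not prescribed. As far
as we know, the sub-Riemannian counterpart of the theorems of Ye and Pacard--Xu
has remained open.
{\it Does a closed pseudohermitian three-manifold without symmetries contain an
embedded sphere of constant mean curvature $H$ for every large $H$?}

We show that it does, under a generic assumption.

\begin{thm}\label{main}
Let $M$ be closed, and assume that $A\neq0$ at every maximum point of $K$. Then
for every large $H$ there is an embedded $C^1$ sphere in $M$ with constant mean
curvature $H$. It is smooth outside its singular set, which consists of two
Legendrian arcs. As $H\to\infty$ the spheres shrink and approach the set of
maximum points of $K$.
\end{thm}

Theorem \ref{main} follows from a local statement. Let
\[
\cU=\{v\in\xi:\ |v|=1,\ A(v,v)=-|A|<0\}.
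\]
This is a double cover of $\{A\ne0\}$. We always write $o\in M$ for the base
point of $v$.

\begin{thm}\label{local}
Let $M$ be any pseudohermitian three-manifold and let $D$ be a relatively compact
open subset of $\cU$. There are $r_0>0$ and a smooth function $\cK$ on
$D\times[0,r_0)$ such that, in every $C^j(D)$,
\begin{equation}\label{Kexp}
\cK(v,r)=K(o)+\frac{\sqrt{2\pi}}{6}\,|A(o)|^{3/2}\,r+O(r^2),
\end{equation}
and the following holds. If $H>1/r_0$ and $v$ is a critical point of
$\cK(\cdot,1/H)$, then there is an embedded $C^1$ sphere $\Sigma=\partial\Omega$
of constant mean curvature $H$ with these properties.
\begin{itemize}
\item[(i)] The singular set of $\Sigma$ consists of two disjoint smooth
Legendrian arcs of length $2\sqrt{2\pi|A(o)|}\,H^{-2}+O(H^{-3})$, one of which
contains $o$. The sphere is smooth outside the arcs, and it is not of class $C^2$.
\item[(ii)] In a Darboux chart at $o$, after a Heisenberg dilation by $H$,
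$\Sigma$ is at distance $O(1/H)$ from a Pansu sphere.
\item[(iii)] $\cA(\Sigma)-H\Vol(\Omega)=\pi^2H^{-3}\big(1-H^{-2}\cK(v,1/H)\big)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Spheres as in Theorem \ref{local} exist for all large $H$ in the following cases.
\begin{itemize}
\item[(a)] Near every nondegenerate critical point of $K$ at which $A\neq0$. On
any closed $(M,\theta)$, for an open and dense set of $J$, this gives at least
$\sum_ib_i(M;\mathbb Z_2)$ spheres.
\item[(b)] Near the maximum set and near the minimum set of $|A|$, if $M$ is
closed, $K$ is constant and $A$ has no zeros.
\item[(c)] Through every point, if the structure is left invariant on a Lie group
and $A\ne0$. This covers the roto-translation group and the Rossi spheres.
\end{itemize}
\end{cor}

\begin{rem}
As in \cite{PX}, we solve the problem up to three multipliers and remove them by
a variational argument. However, the correction to the model sphere is not given
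by a linear problem. Because of the torsion, after one turn the curves leaving a
pole arrive at heights which differ by an amount of relative order $|A|H^{-2}$.
Opening the poles into arcs of relative size $\ell$ changes these heights by an
amount of order $\ell^2$. Hence $\ell\sim|A|^{1/2}H^{-1}$, and this is the origin
of the power $3/2$ in \eqref{Kexp}. We find the leading correction explicitly and
perturb it by the Nash--Moser theorem.
\end{rem}

\begin{rem}
The rule that the rulings must meet a singular curve at equal angles is due to
Cheng, Hwang and Yang \cite{CHY}. Ritor\'e \cite{R} and Cheng, Hwang, Malchiodi
and Yang \cite{CHMY2} used it to build minimal graphs in the Heisenberg group
with singular half-lines and segments. For sub-Riemannian geodesics, the way in
which torsion unfolds a focal point was described by Agrachev \cite{Ag} and by
El-Alaoui, Gauthier and Kupka \cite{EGK}.
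\end{rem}

\begin{rem}
Our result says nothing at points where the torsion vanishes, and so it does not
cover Sasakian manifolds. We also do not claim that the spheres bound
isoperimetric regions.
\end{rem}

Section \ref{s2} contains the variational setting and the computation of the
effect of torsion on one turn. The reduction to a finite dimensional problem is
carried out in Section \ref{s3}, the reduced functional is expanded in Section
\ref{s4}, and the results above are proved in Section \ref{s5}. The linearized
problem is treated in the Appendix.

\section{Variational framework and preliminaries}\label{s2}

Let $N$ be the circle bundle of unit vectors of $\xi$. At $v\in N$ we set
$e^1=g(v,\cdot)$ and $e^2=g(Jv,\cdot)$, extended by zero on $T$. Together with
$\theta$ and the Tanaka--Webster connection form $\omega$ they form a coframe of
$N$. The structure equations are
\begin{equation}\label{structure}
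\begin{aligned}
d\theta&=e^1\wedge e^2,&
de^1&=\omega\wedge e^2+\theta\wedge(ae^1+be^2),\\
d\omega&=-Ke^1\wedge e^2+\theta\wedge(\rho_1e^1+\rho_2e^2),\quad&
de^2&=-\omega\wedge e^1+\theta\wedge(be^1-ae^2),
\end{aligned}
\end{equation}
where $a=A(v,v)$, $b=A(v,Jv)$, and $\rho_1,\rho_2$ are linear in $\nabla A$. For
any lift to $N$ of a parametrized surface we have
\begin{equation}\label{calib}
\theta\wedge e^1(\partial_s,\partial_t)=g(v,\Xi)\le|\Xi|_g .
\end{equation}

Put $\psi=\omega-He^1$, and let $Z$ be the vector field on $N$ with $e^1(Z)=1$ and
$\theta(Z)=e^2(Z)=\psi(Z)=0$. We call its orbits \emph{rays}. They project to the
unit speed Legendrian curves of geodesic curvature $H$. If $\eta$ is a local
primitive of $\theta\wedge d\theta$ on $M$, the form
$\Lambda=\theta\wedge e^1+H\eta$ satisfies
\begin{equation}\label{dLambda}
d\Lambda=\theta\wedge e^2\wedge\psi,\qquad \iota_Zd\Lambda=0 .
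\end{equation}
Let $W$ be the variation field of a family of rays, and let $u=\theta(W)$,
$w=e^2(W)$, $\chi=\psi(W)$. For each of these three forms $\alpha$, the derivative
of $\alpha(W)$ along a ray is $d\alpha(Z,W)$. Hence
\begin{equation}\label{jacobi}
u'=w,\qquad w'=\chi-bu,\qquad \chi'=-(H^2+K)w+(Ha-\rho_1)u .
\end{equation}
An equivalent third order equation for $u$ is found in \cite[Section 4]{G}.

\medskip
Next we describe the singular arcs. A \emph{ridge} is a smooth, even,
$2\pi$-periodic curve $\nu(s)$ in $N$ with $\theta(\nu')=e^2(\nu')=0$. We write
$q(s)$ for its projection to $M$. The functions $\mu=e^1(\nu')$ and
$\kappa=\omega(\nu')$ are odd, so $\mu=-m\sin s$ with $m$ smooth and even. We have
$q'=\mu\nu$. If $m$ has no zeros, $q$ is a smooth function of $\cos s$ with
non-zero derivative, so it runs back and forth along an immersed Legendrian arc.

The \emph{loop} of the ridge is the curve $\sigma(s)$ obtained by rotating
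$\nu(s)$ through the angle $s$. The two rays through $\sigma(s)$ and $\sigma(-s)$
meet the arc at the same point and at equal angles. We have
\begin{equation}\label{loop}
\theta(\sigma')=0,\quad e^1(\sigma')=\mu\cos s,\quad
e^2(\sigma')=m\sin^2s,\quad \omega(\sigma')=1+\kappa .
\end{equation}

\medskip
For $v\in\cU$ we use a chart centred at $o$, depending smoothly on $v$, in which
\[
\theta=\theta_0:=dz+\tfrac12(x\,dy-y\,dx),\qquad \partial_x|_0=v .
\]
We identify $\xi$ with the $(x,y)$-plane. Then $g$ is a symmetric matrix of
determinant one, and we require $g=I$ and $\partial_xg=\partial_yg=0$ at the
origin.

To obtain such charts, start from the image of $\exp_o(xv+yJv)$ under the Reeb
flow at time $z$. Here $\theta=dz+\lambda(x,y)$. Moser's argument with radial
primitives, followed by a shift of $z$, gives $\theta=\theta_0$. Finally, compose
with the lift of the time one flow of a cubic Hamiltonian in $(x,y)$. This adds
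to the linear part of $g(x,y,0)$ the Lie derivative of $I$ along the Hamiltonian
field. That is a linear map between four-dimensional spaces, and it is injective
because Euclidean Killing fields are affine. So the linear part can be removed.

We complete the chart to coordinates on $N$ by the angle $\varphi$, measured with
$g$ from the horizontal lift of $\partial_x$. In these coordinates a ridge is
determined by the point $q(\pi/2)$ and by two even functions: $m$, and the angle
$\beta$ of $\nu$. Indeed, $q'=\mu\nu$ is an ordinary differential equation for $q$
which is invariant under $s\mapsto-s$ and $s\mapsto2\pi-s$.

\medskip
Set $r=1/H$ and rescale by $(x,y,z)\mapsto(rx,ry,r^2z)$. Dividing $\theta$ and $g$
by $r^2$, we obtain the form $\theta_0$, the metric
\begin{equation}\label{gr}
g_r(x,y,z)=g(rx,ry,r^2z)=I+r^2G_2+r^3G_3+O(r^4),
\end{equation}
and rays of curvature $1$. The matrices $G_j$ are trace-free and homogeneous of
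degree $j$, where $z$ has degree two. The functional $\cA-H\Vol$ is divided by
$r^3$. From now on $(x,y,z)$ are the rescaled coordinates and
$\eta=z\,dx\wedge dy$. All estimates hold on bounded sets, with derivatives, and
uniformly for $v\in\overline D$.

For $r=0$ the rays from the origin form the Pansu sphere
\begin{equation}\label{pansu}
x+iy=e^{i\varphi}\big(\sin t+i(1-\cos t)\big),\qquad
z=-\tfrac12(t-\sin t),\qquad 0\le t\le2\pi .
\end{equation}
For $W=\partial_\varphi$ we have $(u,w,\chi)=(u_0,\sin t,\cos t)$ with
$u_0=1-\cos t$. With the orientation $(\partial_\varphi,\partial_t)$, the integral
of $\theta\wedge e^1$ is the area $4\pi^2$, and the integral of $\eta$ is
$-3\pi^2$, which is minus the enclosed volume.

Throughout the paper we set
\[
k=k(v)=\sqrt{2\pi|A(o)|}>0 .
\]

\begin{lem}\label{return}
The time $2\pi$ map of the rescaled ray flow has the form
\[
(x,y,z,\varphi)\mapsto(x,y,z-\pi,\varphi)+r^2R(x,y,z,\varphi,r)
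\]
with $R$ smooth. For some smooth function $z_0(v)$, the $z$-component of $R$
satisfies
\[
R_z(0,0,0,\varphi,0)=z_0-\tfrac14k^2\sin2\varphi .
\]
\end{lem}

\begin{proof}
For $r=0$ the rays are horizontal lifts of unit circles, so the first statement
follows from \eqref{gr}. Consider the rays from the origin and the field
$W=\partial_\varphi$. By \eqref{jacobi},
\[
u'''+u'=-Ku'+(a-\rho_1)u-(bu)',\qquad u(0)=u'(0)=0,\quad u''(0)=1 .
\]
Up to errors $O(r^3)$, the rescaled coefficients along the ray are
\[
K=r^2K(o),\quad \rho_1=0,\quad a=-r^2|A(o)|\cos2(\varphi+t),\quad
b=r^2|A(o)|\sin2(\varphi+t).
\]
Duhamel's formula and an integration by parts give, again up to $O(r^3)$,
\begin{align*}
u(2\pi)&=\int_0^{2\pi}u_0\big[-Ku_0'+au_0-(bu_0)'\big]dt
=\int_0^{2\pi}\big(a-\tfrac12b'\big)u_0^2\,dt\\
&=2\int_0^{2\pi}a\,u_0^2\,dt=-\pi r^2|A(o)|\cos2\varphi .
\end{align*}
At time $2\pi$ we have $x,y=O(r^2)$, so
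$u(2\pi)=r^2\partial_\varphi R_z(0,0,0,\varphi,0)+O(r^3)$. It remains to integrate
in $\varphi$.
\end{proof}

\section{Finite dimensional reduction}\label{s3}

We look for two ridges, one near each pole of \eqref{pansu}, whose loops lie on
the same rays. To see them we dilate a second time. Near the first and the second
pole we set, respectively,
\[
(x,y,z)=(r\hat x,r\hat y,r^2\hat z),\qquad
(x,y,z)=\big(r\hat x,r\hat y,-\pi+r^2(z_0+\hat z)\big),
\]
and we divide the contact form and the metric by $r^2$ once more. In both cases
the contact form is again $\theta_0$, the metric is $I+O(r)$, and the rays have
curvature $r$. By Lemma \ref{return}, the time $2\pi$ map becomes
\begin{equation}\label{P}
P_r(\hat x,\hat y,\hat z,\varphi)=
\big(\hat x,\hat y,\hat z-\tfrac14k^2\sin2\varphi,\varphi\big)+O(r).
\end{equation}
All these objects are smooth in $(v,r)$ for $|r|$ small, including $r=0$, where
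the rays are straight lines.

Near the second pole, the rays are transversal to the hypersurface
\[
\cS=\{\hat x\cos\varphi+\hat y\sin\varphi=0\}\subset N .
\]
On $\cS$ we use the coordinates $\varphi$,
$p=-\hat x\sin\varphi+\hat y\cos\varphi$ and $\zeta=\hat z$. Let $\Pi$ be the
projection onto $\cS$ along the rays. For $r=0$ it preserves $\varphi$ and $p$,
and
\begin{equation}\label{Pi}
\zeta\circ\Pi=\hat z-\tfrac12p\lambda,\qquad
\lambda=\hat x\cos\varphi+\hat y\sin\varphi .
\end{equation}

Our unknowns are a ridge $\nu_-$ near the first pole, normalized by
$q_-(\pi/2)=0$, and a ridge $\nu_+$ near the second pole. In the hatted
coordinates they are described by
\[
d=\big(m_-,\beta_-,m_+,\beta_+,q_+(\pi/2)\big)
\in C^\infty_{\rm even}(S^1)^4\times\R^3 .
\]
For $\ell\ge0$ we define the model configuration $d_\ell=(\ell,0,-\ell,\pi/2,0)$.
Let $d$ be close to some $d_\ell$ with $0\le\ell\le k$, and let $r$ be small. Then
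the curves $\Pi P_r\sigma_-$ and $\Pi\sigma_+$ are graphs
$(p_-,\zeta_-)(\varphi)$ and $(p_+,\zeta_+)(\varphi)$ over the circle. We measure
their mismatch by
\[
F(v,r,d)=(F_1,F_2)=(p_+-p_-,\ \zeta_+-\zeta_-)\in C^\infty(S^1,\R^2).
\]
If $F=0$, the two loops lie on the same rays.

For $r=0$ and $d=d_\ell$ the two ridges are perpendicular segments:
\[
q_-=(\ell\cos s,0,0),\quad \varphi=s;\qquad\quad
q_+=(0,-\ell\cos s,0),\quad \varphi=s+\pi/2 .
\]
Along the two loops we therefore have
\begin{equation}\label{modelp}
p_\pm=-\tfrac12\ell\sin2\varphi,\qquad
\lambda_-=\ell\cos^2\varphi,\qquad \lambda_+=-\ell\sin^2\varphi .
\end{equation}
Since $\lambda_--\lambda_+=\ell$, formulas \eqref{P} and \eqref{Pi} give
\begin{equation}\label{modelF}
F(v,0,d_\ell)=\big(0,\ \tfrac14(k^2-\ell^2)\sin2\varphi\big).
\end{equation}
Thus $d_k$ solves the limit problem exactly.

For $c=(c_0,c_1,c_2)\in\R^3$ let
$E_c=(c_0,\ c_1\cos\varphi+c_2\sin\varphi)$. The next lemma is proved in the
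Appendix. The word \emph{tame} has the meaning of \cite{H}.

\begin{lem}\label{linear}
Let $v_0\in\cU$. For $(v,r,d)$ in a neighbourhood of $(v_0,0,d_{k(v_0)})$, the
linear map
\[
(\delta d,\delta c)\mapsto\partial_dF(v,r,d)[\delta d]-E_{\delta c}
\]
is invertible, and the inverses form a continuous tame family.
\end{lem}

\begin{prop}\label{reduction}
There are smooth maps $d(v,r)$ and $c(v,r)$, defined for $v$ near $\overline D$
and $|r|$ small, such that
\[
F(v,r,d(v,r))=E_{c(v,r)},\qquad d(v,0)=d_{k(v)},\qquad c(v,0)=0 .
\]
\end{prop}

\begin{proof}
The map $F$ is built from solutions of ordinary differential equations, smooth
pointwise maps, inversion of diffeomorphisms of the circle, and composition.
Hence it is smooth and tame \cite[Part II]{H}. We use two results from \cite{H}.
First, if the derivatives of a smooth tame map have inverses which form a
continuous tame family, then this family is smooth and tame (Theorem II.3.1.1).
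Second, such a map between tame Fr\'echet spaces is locally invertible, with a
smooth local inverse (the Nash--Moser theorem, III.1.1.1).

By Lemma \ref{linear}, these results apply to
$(v,r,d,c)\mapsto(v,r,F-E_c)$ near each point $(v_0,0,d_{k(v_0)},0)$. By
\eqref{modelF} and local uniqueness, the local solutions equal $(d_{k(v)},0)$ at
$r=0$, and they agree on overlaps for small $r$. We conclude by compactness of
$\overline D$.
\end{proof}

\section{The reduced functional}\label{s4}

To $(v,r,d)$ we associate a parametrized cylinder $C$ in $N$, with boundary loops
$\sigma_-$ and $\sigma_+$. It has three parts:
\begin{itemize}
\item[$\diamond$] the rays from $\sigma_-$ to $\Pi P_r\sigma_-$, making one turn;
\item[$\diamond$] the \emph{gap}
$\{(p,\zeta)=(p_-,\zeta_-)(\varphi)+tF(\varphi),\ 0\le t\le1\}\subset\cS$;
\item[$\diamond$] the pieces of rays, run forwards or backwards, from
$\Pi\sigma_+$ to $\sigma_+$.
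\end{itemize}
Each part is oriented by the angular variable followed by the longitudinal one.
We define
\[
\Phi(v,r,d)=\int_C\Lambda ,
\]
computed in the coordinates $(x,y,z,\varphi)$ with the metric $g_r$ and $H=1$. In
these coordinates $C$ and $\Lambda$ are smooth in all parameters up to $r=0$, and
hence so is $\Phi$.

\begin{lem}\label{first}
Keep the pseudohermitian structure and $H$ fixed. Consider a deformation of $C$
whose velocity $\delta$ along $\sigma_\pm$ projects to even vector fields along
$q_\pm$. Then the derivative of $\int_C\Lambda$ equals
$\int_{\rm gap}\iota_\delta d\Lambda$.
\end{lem}

\begin{proof}
By Cartan's formula the derivative is
$\int_C\iota_\delta d\Lambda+\int_{\partial C}\iota_\delta\Lambda$. By
\eqref{dLambda}, the first integrand vanishes on the parts ruled by rays. On a
boundary loop, \eqref{loop} gives
\[
\Lambda(\delta,\sigma')=\theta(\delta q)\,\mu\cos s+H\eta(\delta q,q').
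\]
This function of $s$ is odd, so its integral is zero.
\end{proof}

In the hatted coordinates, \eqref{dLambda} shows that $d\Lambda$ restricts on
$\cS$ to $r^3\varrho\,d\zeta\wedge dp\wedge d\varphi$, with $\varrho=1+O(r)$
smooth. Modulo $Z$ and the tangent plane of the gap, we can represent $\delta$ by
a vector $\delta p\,\partial_p+\delta\zeta\,\partial_\zeta$. Lemma \ref{first}
then reads
\begin{equation}\label{flux}
\delta\Phi=r^3\int_0^{2\pi}\!\!\int_0^1
\varrho\,(F_2\,\delta p-F_1\,\delta\zeta)\,dt\,d\varphi .
\end{equation}

\begin{prop}\label{expansion}
We have
\[
\Phi(v,r,d(v,r))=\pi^2-\pi^2K(o)\,r^2-\frac{\pi}{12}k^3r^3+O(r^4).
\]
\end{prop}

\begin{proof}
We pass from $d(v,r)$ to $d_k$, and then to $d_0$. On the segment from $d(v,r)$ to
$d_k$, both $F$ and the velocity are $O(r)$. So \eqref{flux} gives
\[
\Phi(v,r,d(v,r))=\Phi(v,r,d_k)+O(r^5).
\]
Along the path $d_\ell$, formulas \eqref{modelp}, \eqref{modelF} and \eqref{flux}
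give
\[
\frac{d}{d\ell}\Phi(v,r,d_\ell)=\frac\pi8(\ell^2-k^2)\,r^3+O(r^4).
\]
Hence $\Phi(v,r,d_k)=\Phi(v,r,d_0)-\frac{\pi}{12}k^3r^3+O(r^4)$.

For $d=d_0$ both ridges are points. In the coordinates $(x,y,z,\varphi)$ the
cylinder differs from the lift of \eqref{pansu} by $O(r^2)$. Its gap has width
$O(r^2)$ and moves with velocity $O(r)$ as $r$ varies. The proof of Lemma
\ref{first} therefore gives
\[
\frac{d}{dr}\Phi(v,r,d_0)=\int_C\theta\wedge\partial_re^1+O(r^3).
\]
Differentiating $e^1=g_r(e,\cdot)$ and $g_r(e,e)=1$, where $e$ is the unit vector
with a given angle, we find $(\partial_re^1)(e)=\frac12(\partial_rg_r)(e,e)$.
Since $\partial_re^1=O(r)$, we can replace $C$ by the Pansu sphere with an error
$O(r^3)$. Thus
\[
\Phi(v,r,d_0)=\pi^2+r^2\mathcal I(G_2)+r^3\mathcal I(G_3)+O(r^4),\qquad
\mathcal I(G)=\frac12\iint G(e,e)\,u_0\,d\varphi\,dt ,
\]
where the integral is over \eqref{pansu} and $e=(\cos(\varphi+t),\sin(\varphi+t))$.

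The functional $\mathcal I$ is invariant under rotations about the $z$-axis. The
rotation by $\pi$ changes the sign of $G_3$, so $\mathcal I(G_3)=0$. The curvature
of $g_r$ at the origin is $r^2K(o)$, so $K(o)$ is also a rotation invariant linear
function of $G_2$. By averaging, it is enough to compare these two functions on
invariant $G_2$. With $\mathbf x=(x,y)$ and $\mathbf x^\perp=(-y,x)$, those are
spanned by
\[
G'=\mathbf x\otimes\mathbf x-\mathbf x^\perp\otimes\mathbf x^\perp,\qquad
G''=\mathbf x\otimes\mathbf x^\perp+\mathbf x^\perp\otimes\mathbf x .
\]
For a metric independent of $z$, $K$ is the Gauss curvature. Its linearization at
$I$ in a trace-free direction $G$ is $\frac12\partial_i\partial_jG_{ij}$, which
equals $4$ for $G'$ and $0$ for $G''$. On \eqref{pansu} we have
$\mathbf x\cdot e=\sin t$ and $\mathbf x^\perp\cdot e=u_0$, so
\[
\mathcal I(G')=\pi\int_0^{2\pi}(\sin^2t-u_0^2)\,u_0\,dt=-4\pi^2,\qquad
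\mathcal I(G'')=2\pi\int_0^{2\pi}u_0^2\sin t\,dt=0 .
\]
Therefore $\mathcal I(G_2)=-\pi^2K(o)$.
\end{proof}

We define the reduced functional $\cK$ by
\begin{equation}\label{defK}
\Phi(v,r,d(v,r))=\pi^2\big(1-r^2\cK(v,r)\big).
\end{equation}
The left-hand side is smooth in $(v,r)$. By Proposition \ref{expansion} and
Taylor's formula, $\cK$ is smooth up to $r=0$ and satisfies \eqref{Kexp} in every
$C^j(D)$.

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{lem}\label{critical}
If $r>0$ is small and $v_0$ is a critical point of $\cK(\cdot,r)$, then
$c(v_0,r)=0$.
\end{lem}

\begin{proof}
Regard the cylinder associated with $(v,r,d(v,r))$ as a cylinder over $M$. Then
$r^3\Phi$ is the integral of the unscaled form $\Lambda$. This integral does not
depend on the choice of $\eta$, because each of $q_\pm$ runs back and forth along
an arc. So we can compute the derivatives of $\Phi$ with respect to $v$ by
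\eqref{flux}, working in the chart of $v_0$.

Move $v$ in $\cU$ so that $o$ has velocity $r^2v_0$, $r^2Jv_0$ or $r^4T$. The
transition maps between the unscaled charts preserve $\theta_0$. Their generator
$X$ is therefore determined by the function $\mathfrak f=\theta_0(X)$. This
function does not depend on $z$, and $d\mathfrak f=-\iota_Xd\theta_0$. In the
hatted coordinates at the second pole it becomes
$r^{-4}\mathfrak f(r^2\hat x,r^2\hat y)$. Up to $O(r^2)$, this equals $-\hat y$,
$\hat x$ and $1$ in the three cases. These functions generate the three
translations of the Heisenberg group.

The hatted metric, $z_0$ and the hatted coordinates of the gap are smooth
functions of $v$, so their derivatives along our motions are $O(r^2)$. Thus, up to
$O(r)$, the velocity $(\delta p,\delta\zeta)$ of the gap is respectively
\[
(-\sin\varphi,\,-p\cos\varphi),\qquad(\cos\varphi,\,-p\sin\varphi),\qquad(0,1).
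\]
On the gap $p=-\frac12k\sin2\varphi+O(r)$ and $F=E_c$. By \eqref{flux}, the three
derivatives of $\Phi$ are
\[
r^3(-\pi c_2,\ \pi c_1,\ -2\pi c_0)+O(r^4|c|).
\]
They vanish by assumption, so $c=0$.
\end{proof}

Suppose now that $c(v,r)=0$, so that $F=0$. Then the ray from $\sigma_-(s)$
reaches $\sigma_+(h(s))$ at a time $L(s)=2\pi+O(r)$, where $h$ is a diffeomorphism
of the circle with $h'=1+O(r)$. Let $S(s,t)$, $0\le t\le L(s)$, be the projection
of this ray to $\R^3$, and let $\Sigma$ be the image of $S$. The map $S$ differs
from \eqref{pansu} by $O(r)$ in every $C^j$, and $\Phi$ is the integral of
$\Lambda$ over these rays.

\begin{lem}\label{sphere}
For small $r$, $\Sigma$ is an embedded $C^1$ sphere. Its singular set is the union
of the arcs $q_\pm$. It is smooth outside them, and it is not of class $C^2$.
\end{lem}

\begin{proof}
For $W=\partial_s$ we have $(u,w,\chi)=(1-\cos t,\sin t,\cos t)+O(r)$. By
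\eqref{loop}, $u=0$ at both ends of each ray, and
\[
w|_{t=0}=r\,m_-\sin^2s\ge0,\qquad w|_{t=L}=r\,m_+(h)\,h'\sin^2h\le0 .
\]
By \eqref{jacobi}, $u'=w$ and $w'>0$ for $t\le1$ and for $t\ge L-1$. Hence
\begin{equation}\label{signs}
0<u\le t\,w\quad(0<t\le1),\qquad 0<u\le-(L-t)\,w\quad(L-1\le t<L).
\end{equation}
Between these two ranges $u>0$ as well. So for $0<t<L$ the map $S$ is an immersion
without singular points.

Let $\bar S$ be the projection of the cap $\{t\le1\}$ to the $(x,y)$-plane. Since
$dx\wedge dy=e^1\wedge e^2$, its Jacobian with respect to $(t,s)$ is $w$. This is
positive except at $(s,t)=(0,0)$ and $(\pi,0)$. The image of $\{t=1\}$ is a Jordan
curve close to a circle. The image of $\{t=0\}$ is an arc $\gamma$ inside it, which
is embedded because $\beta_-$ is small. This arc is run back and forth, so its
winding number about any other point is zero. By degree theory, a point not on
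these two curves has exactly one preimage if it lies inside the Jordan curve, and
none if it lies outside.

The map $\bar S$ is open for $0<t<1$, so no such parameter is mapped to the Jordan
curve. None is mapped to $\gamma$ either. Otherwise, by openness, one would be
mapped to a point $\bar S(s,0)$ with $s\neq0,\pi$. Since $\bar S$ is a local
diffeomorphism up to the boundary at $(s,0)$, some points near $\gamma$ would have
two preimages.

It follows that the cap is a graph $z=f(x,y)$ over a disc, with $f$ continuous,
and smooth outside $\gamma$. Evaluating on $\partial_s$ and $\partial_t$ we find
\begin{equation}\label{grad}
df+\tfrac12(x\,dy-y\,dx)=\frac uw\,e^2 .
\end{equation}
By \eqref{signs} the right-hand side tends to zero at $\gamma$. So $f$ is $C^1$,
and its singular set is exactly $\gamma$. The cap $\{t\ge L-1\}$ is treated in the
same way.

The piece $\{\frac12\le t\le L-\frac12\}$ is embedded, since it is $C^1$-close to
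a compact embedded part of \eqref{pansu}. The height in \eqref{pansu} is strictly
monotone in $t$. So if $S(s,t)=S(s',t')$, then $|t-t'|$ is small, and both
parameters belong to one of our three pieces. Hence $\Sigma$ is an embedded $C^1$
sphere.

Finally, suppose that $f$ is $C^2$. The differential of the left-hand side of
\eqref{grad} at $\bar S(\pi/4,0)$ vanishes on the tangent of $\gamma$, so it has
rank at most one. But $(u/w)'=1$ at $t=0$ along the two rays $s=\pm\pi/4$. So this
differential takes as values the covectors $e^2$ of these two rays, which are
independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $v$ be a critical point of $\cK(\cdot,r)$, with $r=1/H$ small. By Lemmas
\ref{critical} and \ref{sphere} we obtain an embedded sphere
$\Sigma=\partial\Omega$, which we now regard as a surface in $M$. It satisfies
(ii). It also satisfies (i), since $q_-(\pi/2)=o$ and the lengths of the arcs are
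\[
r^2\int_0^\pi|m_\pm|\sin s\,ds=2kr^2+O(r^3).
\]

Let $C\subset N$ be the cylinder of rays over $\Sigma$. On it $\Xi=uS_t$ with
$u\ge0$, so equality holds in \eqref{calib} and
$\int_C\theta\wedge e^1=\cA(\Sigma)$. By Stokes' theorem
$\int_C\eta=-\Vol(\Omega)$, the sign being the same as for \eqref{pansu}. Thus
(iii) follows from \eqref{defK}.

It remains to check \eqref{cmc}. Let $\phi_\tau$ be the flow of a smooth vector
field, and let $\tilde\phi_\tau$ be the flow of its horizontal lift to $N$. By
\eqref{calib},
\[
\cA(\phi_\tau(\Sigma))-H\Vol(\phi_\tau(\Omega))
\ \ge\ \int_{\tilde\phi_\tau(C)}\Lambda ,
\]
with equality at $\tau=0$. The right-hand side is smooth in $\tau$. The left-hand
side is differentiable at $\tau=0$ by dominated convergence, because $\Xi$ is
smooth in $\tau$ and is non-zero for $0<t<L$ when $\tau=0$. So the two derivatives
at $\tau=0$ are equal. The derivative on the right is zero by Lemma \ref{first},
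since there is no gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\epsilon>0$, the compact set $\{K\ge\max K-\epsilon\}$ is contained in
$\{A\ne0\}$. Let $D_0\subset\cU$ be its preimage, and apply Theorem \ref{local} in
a neighbourhood $D$ of $D_0$. By \eqref{Kexp}, $K=\max K+O(r)$ at any maximum point
of $\cK(\cdot,r)$ on $D_0$. For small $r$ such a point is interior to $D_0$, and
so it is a critical point. It gives the required sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement in (a) follows from \eqref{Kexp} and the implicit function
theorem. For the second, we work in a Darboux chart at a point $o$, and we vary
$g$ among metrics of determinant one. A variation linear in $z$ changes $A(o)$
arbitrarily. A variation which is a cubic polynomial in $(x,y,z)$ changes $dK(o)$
arbitrarily and leaves $A(o)$ fixed. So $(A,dK)$ is a submersion on the space of
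$3$-jets, and its zero set has codimension five. By Thom's transversality theorem,
for an open and dense set of $J$ the function $K$ is Morse and $A\neq0$ at all its
critical points. The Morse inequalities give the count.

In case (b) the manifold $\cU$ is compact, and $(\cK-K)/r$ converges uniformly to
a positive multiple of $|A|^{3/2}$. We take a maximum and a minimum point of
$\cK(\cdot,r)$.

In case (c) we choose a left invariant section of $\cU$, and along it we use the
left translates of one chart. Then $F$ and $\Phi$ do not depend on $o$. So
$\cK(\cdot,r)$ is constant along the section, and every point is critical.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{linear}]
We work in the hatted structures, where the curvature of the rays is $H=r$.

\emph{Step 1: variations of one ridge.} Let $\nu$ be a ridge whose function $m$
has no zeros. Let $u,\alpha_1,\alpha_2,\alpha_3$ be the values of
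$\theta,e^1,e^2,\omega$ on a variation $\delta\nu$. They are even functions of
$s$. By \eqref{structure}, the linearization of $\theta(\nu')=e^2(\nu')=0$ is
\begin{equation}\label{constraints}
u'=\mu\alpha_2,\qquad \mu\alpha_3=\alpha_2'+\kappa\alpha_1+b\mu u ,
\end{equation}
where $b$ is evaluated along $\nu$.

The variation $\delta\sigma$ of the loop has $\theta(\delta\sigma)=u$. We put
\[
\bar w=e^2(\delta\sigma)\,\psi(\sigma')-\psi(\delta\sigma)\,e^2(\sigma').
\]
For the ridges considered here $\psi(\sigma')\ne0$, and by \eqref{loop} the pair
$(u,\bar w)$ gives linear coordinates for $\delta\sigma$ modulo $Z$ and $\sigma'$.
We have
\begin{gather*}
e^1(\delta\sigma)=\alpha_1\cos s+\alpha_2\sin s,\qquad
e^2(\delta\sigma)=\alpha_2\cos s-\alpha_1\sin s,\\
\omega(\delta\sigma)=\alpha_3 .
\end{gather*}
Together with \eqref{loop}, this gives
\[
\bar w=(1+\kappa)(\alpha_2\cos s-\alpha_1\sin s)+\mu\alpha_3\sin s-H\mu\alpha_2 .
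\]
We separate the even and the odd part and use \eqref{constraints}. Since
$\alpha_2\sin s=-u'/m$, we obtain
\begin{align}
\bar w^{\rm even}&=-\Big(\frac{u'}{m}\Big)'-b\,m\,u\sin^2s,\label{even}\\
\bar w^{\rm odd}&=(\kappa\cos s-H\mu)\,\alpha_2-\alpha_1\sin s.\label{odd}
\end{align}
Note that \eqref{even} is regular at the endpoints $s=0,\pi$ of the arc.

Conversely, let $(u,\bar w)$ be a smooth pair with $u$ even which satisfies
\eqref{even}. We recover $\alpha_2$ from the first equation in
\eqref{constraints}, then $\alpha_1$ from \eqref{odd}, and $\alpha_3$ from the
second equation in \eqref{constraints}. This determines $\delta\nu$, and
$\delta m$ is given by
$-\delta m\,\sin s=\alpha_1'+de^1(\delta\nu,\nu')$. At each stage we divide a
smooth odd periodic function by $\sin s$. This operation yields a smooth even
function and loses one derivative.

So the variations of the ridge correspond bijectively to such pairs
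$(u,\bar w)$, by smooth tame formulas in both directions. Moreover,
$\delta q(\pi/2)=0$ if and only if
\begin{equation}\label{gauge}
u(\pi/2)=u'(\pi/2)=\bar w^{\rm odd}(\pi/2)=0 .
\end{equation}

\emph{Step 2: reduction to a second order system.} Let $\varphi_\pm(s)$ be the
$\varphi$-coordinates of $\Pi\sigma_+(s)$ and $\Pi P_r\sigma_-(s)$, respectively.
The variation $(\delta p_\pm,\delta\zeta_\pm)$ at $\varphi_\pm(s)$ depends only on
$\delta\sigma_\pm(s)$ modulo $Z$ and $\sigma_\pm'$. Hence it equals
$\mathcal M_\pm(s)(u_\pm,\bar w_\pm)(s)$, where the $2\times2$ matrices
$\mathcal M_\pm$ are smooth tame functions of $(v,r,d)$.

At the model $(r,d)=(0,d_k)$ we have $\psi(\sigma_\pm')=1$, and we may represent
$\delta\sigma_\pm$ by vectors with $\delta\varphi=0$. These vectors are not
affected by the shear \eqref{P}. By \eqref{jacobi}, along the straight rays their
component $w=\bar w_\pm$ is constant and $u'=w$. On $\cS$ we have $w=\delta p$ and
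$u=\delta\zeta$. Therefore
\[
\delta p_\pm=\bar w_\pm,\qquad \delta\zeta_\pm=u_\pm-\lambda_\pm\bar w_\pm ,
\]
with $\lambda_\pm$ as in \eqref{modelp} for $\ell=k$. Regard all functions as
functions of $\varphi$. The equation $\partial_dF[\delta d]=(f_1,f_2)$ is then
equivalent to
\begin{equation}\label{elim}
k\,\bar w_\mp=u_--u_++f_2+\lambda_\pm f_1 .
\end{equation}

The pointwise system for $\bar w_\pm$ is nonsingular at the model, so it can be
solved for all nearby $(v,r,d)$ as well. We do this for the equation
$\partial_dF[\delta d]=f+E_{\delta c}$, and we substitute the result in
\eqref{even}. This gives a system for the even functions $u_\pm$ and for
$\delta c$:
\begin{equation}\label{system}
\Big(\frac{u_\pm'}{m_\pm}\Big)'+B_\pm(u_-,u_+,\delta c)=\tilde B_\pm f .
\end{equation}
It is supplemented by the three conditions \eqref{gauge} for the ridge $\nu_-$.
The linear operators $B_\pm$ and $\tilde B_\pm$ involve only multiplication by
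functions and composition with diffeomorphisms of the circle. These functions and
diffeomorphisms are smooth tame functions of $(v,r,d)$.

\emph{Step 3: the model system.} Let $Q_-$ and $Q_+$ be the projections onto the
functions invariant under $\varphi\mapsto-\varphi$ and under
$\varphi\mapsto\pi-\varphi$, respectively. At the model $m_\mp=\pm k$ and $b=0$.
So $u_\pm=Q_\pm u_\pm$, and \eqref{even}, \eqref{elim} become
\begin{equation}\label{modelsystem}
\begin{aligned}
u_-''+u_--Q_-u_+&=-Q_-(f_2+\lambda_+f_1),\\
u_+''+u_+-Q_+u_-&=\phantom{-}Q_+(f_2+\lambda_-f_1).
\end{aligned}
\end{equation}
The left-hand side is symmetric in $L^2$, and it is Fredholm of index zero from
$C^2$ to $C^0$.

For even $j$, both $u_-$ and $u_+$ contain the mode $\cos j\varphi$. The
corresponding matrix has determinant $(1-j^2)^2-1$, which vanishes only for $j=0$.
For odd $j$, the mode $\cos j\varphi$ of $u_-$ and the mode $\sin j\varphi$ of
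$u_+$ are uncoupled, and each has eigenvalue $1-j^2$. So the kernel is spanned by
\[
(1,1),\qquad(\cos\varphi,0),\qquad(0,\sin\varphi).
\]
For $(f_1,f_2)=E_{\delta c}$, the scalar products of the right-hand side of
\eqref{modelsystem} with these three vectors are $2\pi k\,\delta c_0$,
$-\pi\,\delta c_1$ and $\pi\,\delta c_2$.

Thus a solution of \eqref{system} with $f=0$ has $\delta c=0$, and
\[
u_-=a_0+a_1\cos\varphi,\qquad u_+=a_0+a_2\sin\varphi,\qquad
k\,\bar w_-=a_1\cos\varphi-a_2\sin\varphi .
\]
The conditions \eqref{gauge} force $a_0=a_1=a_2=0$. Hence, at the model,
\eqref{system} and \eqref{gauge} define an injective operator of index zero, that
is, an isomorphism
\[
C^2_{\rm even}\times C^2_{\rm even}\times\R^3\longrightarrow
C^0_{\rm even}\times C^0_{\rm even}\times\R^3 .
\]

\emph{Step 4: nearby configurations.} Write $\|\cdot\|_j$ for the $C^j$ norm.
Since $\|u\circ h-u\circ\tilde h\|_0\le\|u\|_1\|h-\tilde h\|_0$, the operator above
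depends continuously on $(v,r,d)$ in the operator norm. So it is invertible near
the model, and
\[
\|u_\pm\|_2+|\delta c|\le C\|f\|_0 .
\]
By \eqref{system}, the solution is smooth when $f$ is smooth. We differentiate
\eqref{system} and use the usual tame estimates for products and compositions.
For a fixed integer $j_0$ and all $j\ge1$, they give
\[
\|u_\pm\|_{j+2}\le C_j\big(\|u_-\|_{j+1}+\|u_+\|_{j+1}+\|f\|_j
+\|d\|_{j+j_0}\|f\|_1\big).
\]
The first two terms on the right are absorbed by interpolation, so the solution
satisfies tame estimates. It depends continuously on $(v,r,d,f)$ in $C^2$, and
hence in every $C^j$, again by interpolation. Finally, $\bar w_\pm$ are recovered
as in Step 2 and $\delta d$ as in Step 1, by tame operations.
\end{proof}

\end{document}
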